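\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Singularities of pairs via tangent maps of jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Consider a closed subscheme $Y$ of a smooth complex variety $X$. Its $m$th
jet scheme $Y_m$ is the space of solutions of the equations of $Y$ in the
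ring $\CC[t]/(t^{m+1})$. Musta\c{t}\u{a} discovered that the dimensions of
these spaces detect the singularities of the pair $(X,Y)$. The purpose of
this paper is to give a short proof of his theorem, in which the main step
is to compute one determinant.

\begin{theorem}[\cite{mustata}]\label{main_result}
Let $Y$ be a closed subscheme of a smooth variety $X$ of dimension $n$, and
let $q$ be a positive rational number. Then $(X,q\cdot Y)$ is
\begin{enumerate}
\item log canonical exactly when $\dim Y_m\leq (m+1)(n-q)$ for every
$m\geq 0$;
\item Kawamata log terminal exactly when $\dim Y_m<(m+1)(n-q)$ for every
$m\geq 0$.
\end{enumerate}
In both cases it suffices to test a single $m$, provided that $m+1$ is
divisible by the multiplicities of the components of the inverse image of
$Y$ on some log resolution.
\end{theorem}

The argument yields the exact dimension of each $Y_m$
(Theorem~\ref{main}). In particular, it gives the formula for the log
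canonical threshold $c(X,Y)$.

\begin{corollary}[\cite{mustata}]\label{main_corollary}
If $\emptyset\neq Y\neq X$, then
$$c(X,Y)=n-\max_{m\geq 0}\frac{\dim Y_m}{m+1}.$$
\end{corollary}

The proof in \cite{mustata} uses motivic integration, and so does Yasuda's
shorter version \cite{yasuda}. Ein, Lazarsfeld and Musta\c{t}\u{a}
\cite{elm} removed the integrals. They work with cylinders in the space of
arcs, and rely on the theorem of Denef and Loeser \cite[Lemma~3.4]{denef}
describing the fibers of the maps $\pi_\ell\colon X'_\ell\to X_\ell$ induced
by a resolution $\pi\colon X'\to X$. As they point out, for a composition of
smooth blow-ups that theorem can be checked in coordinates, one blow-up at a
time. Zhu \cite{zhu} combines the case of one blow-up with an induction on
the codimension of cylinders, which works in any characteristic. De Fernex
and Docampo \cite{fernex} use K\"ahler differentials to prove a
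transformation rule for the embedding dimensions of local rings of arc
spaces, and then identify these embedding dimensions with codimensions.

The proof given here needs no transformation rule, no description of the
fibers of $\pi_\ell$, and no theory of cylinders. The idea is that in
characteristic zero the dimension of the image of a map is the generic rank
of its differential. Fix one level $\ell$ and put $R=\CC[t]/(t^{\ell+1})$.
On a log resolution, with $K_{X'/X}=\sum_i b_iE_i$, divide the $\ell$-jets
into finitely many strata according to their orders of contact $\nu_i$ with
the $E_i$. In coordinates, a stratum is open in the linear space
$\Delta R^n$, where $\Delta$ is a diagonal matrix with entries $t^{\nu_i}$
and $1$. The differential of $\pi_\ell$ is the Jacobian matrix $J$ of $\pi$,
evaluated along the jet. Hence the codimension of the image of the stratum
is the dimension of the cokernel of $J\Delta$. Whenever this dimension is at
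most $\ell$, it can be read off from
$$\det(J\Delta)=(\text{unit})\cdot t^{\sum_i\nu_i(b_i+1)}.$$
Since $\pi_\ell$ is surjective, taking $\ell=(m+1)n$ determines $\dim Y_m$.

Several ingredients come from earlier work. The strata are the multi-contact
loci of \cite{elm}, taken at a finite level. The surjectivity of $\pi_\ell$,
the codimension formula in Theorem~\ref{main}, and the way this formula
implies Theorem~\ref{main_result} are also due to \cite{elm}. Linear algebra
with the Jacobian matrix along a jet already occurs in the proofs of the
theorem of Denef and Loeser (see \cite{em_survey}). The tangent map on arc
spaces and its cokernel were computed by Ein and Musta\c{t}\u{a}
\cite{em_formal}; that paper and \cite{fernex} are the closest to ours in
method. The step we have not found in the literature is the proof of
Proposition~\ref{key}, where the tangent map is restricted to a stratum and
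generic smoothness is applied.

The first section fixes the notation for pairs and resolutions. The second
contains three elementary lemmas on jets and matrices. The theorem and its
corollaries are proved in the third section.

\section{Log canonical and log terminal pairs}

We work over $\CC$. Varieties are reduced and irreducible, and points are
closed unless we say otherwise. The dimension of a subset of a variety means
that of its closure, and $\dim\emptyset=-\infty$.

Let $X$ be a smooth variety of dimension $n$ and $Y\subseteq X$ a closed
subscheme. If $Y=\emptyset$, all the conditions in
Theorem~\ref{main_result} hold. If $Y=X$, then $\dim Y_m=(m+1)n$ and they
all fail, with the usual convention that $(X,q\cdot X)$ is not log
canonical. So we assume throughout that $\emptyset\neq Y\neq X$; in
particular $n\geq 1$.

Fix a log resolution of $(X,Y)$, which exists by \cite{hironaka}. Thus we
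have a proper birational morphism $\pi\colon X'\to X$ from a smooth variety,
and a simple normal crossing divisor $E_1+\dots+E_r$ on $X'$, such that
$$\pi^{-1}(Y)=\sum_{i=1}^r a_iE_i,\qquad K_{X'/X}=\sum_{i=1}^r b_iE_i$$
for integers $a_i,b_i\geq 0$. Here $\pi^{-1}(Y)$ is the scheme-theoretic
inverse image, and $K_{X'/X}$ is the divisor of the Jacobian determinant of
$\pi$.

\begin{definition}\label{def_lc}
The pair $(X,q\cdot Y)$ is \emph{log canonical} if $b_i+1\geq qa_i$ for all
$i$, and \emph{Kawamata log terminal} if $b_i+1>qa_i$ for all $i$. In terms
of the \emph{log canonical threshold}
$$c=c(X,Y)=\min_{a_i>0}\frac{b_i+1}{a_i},$$
these conditions read $q\leq c$ and $q<c$, respectively.
\end{definition}

These notions do not depend on the resolution. We will not use this fact,
and it follows again from Theorem~\ref{main}.

By a \emph{chart} we mean affine open sets $U\subseteq X'$ and
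$V\subseteq X$ with $\pi(U)\subseteq V$, together with \'etale maps
$$y=(y_1,\dots,y_n)\colon U\to\Aff^n,\qquad
x=(x_1,\dots,x_n)\colon V\to\Aff^n,$$
such that each $E_i$ meeting $U$ is defined there by one of the coordinates.
By the normal crossing condition, finitely many charts cover $X'$. When
working in a chart, we number the divisors so that those meeting $U$ are
$E_1,\dots,E_s$, with equations $y_1,\dots,y_s$. The Jacobian matrix
$J=\big(\partial(x_i\circ\pi)/\partial y_j\big)$ then satisfies
\begin{equation}\label{jacobian}
\det J=(\text{unit})\cdot y_1^{b_1}\cdots y_s^{b_s}.
\end{equation}

\section{Jet schemes and their tangent maps}

Fix $\ell\geq 0$ and let $R=\CC[t]/(t^{\ell+1})$. Every $a\in R$ is a unit
times $t^k$ for a unique $k\in\{0,\dots,\ell+1\}$, which we denote by
$\ord a$. In particular, $\ord 0=\ell+1$.

For a scheme $W$ of finite type, the jet scheme $W_\ell$ is the scheme of
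finite type whose points with values in a $\CC$-algebra $B$ are the
morphisms $\Spec(B\otimes R)\to W$. A point of $W_\ell$ is thus a morphism
$\gamma\colon\Spec R\to W$. We write $\gamma(0)\in W$ for its center, and
$f(\gamma)\in R$ for the pull-back of a function $f$ regular at $\gamma(0)$.
A morphism $g$ of schemes induces, by composition, a morphism $g_\ell$ of
jet schemes.

The jet scheme of $\Aff^n$ is the vector space $R^n$. If
$y\colon U\to\Aff^n$ is \'etale, unique lifting over nilpotent thickenings
gives
\begin{equation}\label{etale}
U_\ell\simeq U\times_{\Aff^n}R^n.
\end{equation}
Hence $y_\ell\colon U_\ell\to R^n$ is \'etale, and we use it to identify
each tangent space of $U_\ell$ with $R^n$. It also follows from
\eqref{etale} that $X_\ell$ is a smooth variety of dimension $(\ell+1)n$,
and that for $m\leq\ell$ the truncation $X_\ell\to X_m$ is locally trivial
with fiber $\Aff^{(\ell-m)n}$.

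\begin{lemma}\label{differential}
In a chart, the differential of $\pi_\ell$ at $\gamma\in U_\ell$ is the map
$R^n\to R^n$ given by the matrix $J(\gamma)$.
\end{lemma}

\begin{proof}
A tangent vector $v\in R^n$ at $\gamma$ is a homomorphism
$\cO(U)\to R[\epsilon]/(\epsilon^2)$ of the form
$f\mapsto f(\gamma)+\epsilon\,\delta(f)$, with $\delta(y_j)=v_j$. Since
$\delta$ is a derivation and $df=\sum_j(\partial f/\partial y_j)\,dy_j$, we
have $\delta(f)=\sum_j(\partial f/\partial y_j)(\gamma)\,v_j$. Now take
$f=x_i\circ\pi$.
\end{proof}

The next statement appears in \cite[\S1]{elm}. We give a direct proof.

\begin{lemma}\label{surjective}
The map $\pi_\ell\colon X'_\ell\to X_\ell$ is surjective.
\end{lemma}

\begin{proof}
Given $\gamma\in X_\ell$, choose an \'etale map $x\colon V\to\Aff^n$ on a
neighborhood of $\gamma(0)$. Let $F\subsetneq V$ be a closed subset such
that $\pi$ is an isomorphism over $V\setminus F$. Represent
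$x(\gamma)\in R^n$ by a polynomial map $p\colon\Aff^1\to\Aff^n$. Since
$\dim F<n$, after adding to $p$ a constant vector times $t^{\ell+1}$ we may
assume that $p(1)\notin\overline{x(F)}$.

As $x$ is \'etale, $\gamma$ extends to a morphism $\Spec\CC[[t]]\to V$ lying
over $p$. By the choice of $p$, this morphism sends the generic point into
$V\setminus F$. It therefore lifts to $X'$, by the valuative criterion of
properness. Reducing the lift modulo $t^{\ell+1}$ gives a preimage of
$\gamma$.
\end{proof}

\begin{lemma}\label{determinant}
For every $n\times n$ matrix $M$ over $R$,
$$\min\{\dim_{\CC}R^n/MR^n,\ \ell+1\}=\ord\det M.$$
\end{lemma}

\begin{proof}
Invertible row and column operations change neither side, and they bring $M$
to the form $\diag(t^{e_1},\dots,t^{e_n})$ with $0\leq e_i\leq\ell+1$. Both
sides are then $\min\{\sum_ie_i,\ell+1\}$.
\end{proof}

Finally, we recall \emph{generic smoothness}: if $g\colon S\to T$ is a
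morphism of smooth complex varieties, then $\dim g(S)$ is the rank of the
differential of $g$ at a general point of $S$. This is
\cite[Lemma~III.10.5]{hartshorne}, applied to $S\to\overline{g(S)}$.

\section{Dimensions of the jet schemes of a pair}

We keep the resolution fixed in the first section. Call
$\nu=(\nu_1,\dots,\nu_r)\in\NN^r$ \emph{admissible} if the divisors $E_i$
with $\nu_i>0$ have a common point (this includes $\nu=0$), and put
$$A(\nu)=\sum_{i=1}^r\nu_i(b_i+1).$$

\begin{theorem}\label{main}
For every $m\geq 0$,
\begin{equation}\label{formula}
\codim(Y_m,X_m)=\min\Big\{A(\nu)\ \Big|\ \nu\text{ admissible},\
\sum_ia_i\nu_i\geq m+1\Big\}.
\end{equation}
In particular,
\begin{equation}\label{bound}
\dim Y_m\leq (m+1)(n-c),
\end{equation}
with equality if $a_j$ divides $m+1$ for some $j$ such that $b_j+1=ca_j$.
\end{theorem}

For $\ell\geq 0$ and $\nu\in\{0,\dots,\ell+1\}^r$, let
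$C_\nu\subseteq X'_\ell$ be the set of jets along which a local equation of
$E_i$ has order $\nu_i$, for every $i$. These finitely many sets partition
$X'_\ell$.

The set $C_\nu$ is nonempty exactly when $\nu$ is admissible. Indeed, the
center of a jet in $C_\nu$ lies on every $E_i$ with $\nu_i>0$. Conversely,
if $\nu$ is admissible, the normal crossing condition provides a point lying
on these $E_i$ and on no others. In a chart around it, take the jet centered
there with $y_i=t^{\nu_i}$ for $\nu_i>0$ and with the other coordinates
constant.

\begin{proposition}\label{key}
If $\nu\in\{0,\dots,\ell+1\}^r$ is admissible, then
$$\min\{\codim(\pi_\ell(C_\nu),X_\ell),\ \ell+1\}=\min\{A(\nu),\ \ell+1\}.$$
\end{proposition}

\begin{proof}
It suffices to prove this with $C_\nu$ replaced by an irreducible component
$S$ of a nonempty set $C_\nu\cap U_\ell$, where $U$ belongs to a chart,
since finitely many such $S$ cover $C_\nu$. The divisors $E_i$ with $i>s$
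miss $U$, so $\nu_i=0$ for $i>s$. Consider the $n\times n$ matrix
$$\Delta=\diag(t^{\nu_1},\dots,t^{\nu_s},1,\dots,1).$$
The conditions $\ord v_i=\nu_i$ for $i\leq s$ define an open subset of the
linear subspace $\Delta R^n\subseteq R^n$, and $C_\nu\cap U_\ell$ is its
inverse image under the \'etale map $y_\ell$. Hence $S$ is smooth, with
tangent space $\Delta R^n$ at every point.

By Lemma~\ref{differential}, the differential of $\pi_\ell|_S$ at $\gamma$
has image $J(\gamma)\Delta R^n$. For general $\gamma\in S$, generic
smoothness therefore gives
$$\codim(\pi_\ell(S),X_\ell)=\dim_{\CC}R^n/J(\gamma)\Delta R^n.$$
For $i\leq s$, the element $y_i(\gamma)$ is a unit times $t^{\nu_i}$. So
\eqref{jacobian} shows that
$$\det(J(\gamma)\Delta)
=(\text{unit})\cdot t^{\sum_i\nu_ib_i}\cdot t^{\sum_i\nu_i}
=(\text{unit})\cdot t^{A(\nu)}.$$
This has order $\min\{A(\nu),\ell+1\}$, and Lemma~\ref{determinant}
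completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d=\codim(Y_m,X_m)$ and take $\ell=(m+1)n$. Then $m<\ell$, and
$d\leq\ell$ because $Y_m$ is nonempty. The inverse image
$\widetilde Y\subseteq X_\ell$ of $Y_m$ also has codimension $d$. It
consists of the jets that pull the ideal of $Y$ back into $t^{m+1}R$.

If $\gamma\in C_\nu$, then $\pi\circ\gamma$ pulls the ideal of $Y$ back to
$t^{\sum_ia_i\nu_i}R$. Since $\pi_\ell$ is surjective by
Lemma~\ref{surjective}, we obtain a finite union
$$\widetilde Y=\bigcup_\nu\pi_\ell(C_\nu),$$
taken over the admissible $\nu\in\{0,\dots,\ell+1\}^r$ with
$\sum_ia_i\nu_i\geq m+1$. Proposition~\ref{key} now gives
$$d=\min\{d,\ell+1\}=\min\big\{\min_\nu A(\nu),\ \ell+1\big\},$$
and as $d\leq\ell$ we conclude that $d=\min_\nu A(\nu)$. Any $\nu$ with an
entry larger than $\ell+1$ has $A(\nu)>d$, so allowing such $\nu$ does not
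change the minimum. This proves \eqref{formula}.

We have $b_i+1\geq ca_i$ for all $i$. Thus every $\nu$ in \eqref{formula}
satisfies
$$A(\nu)\geq c\sum_ia_i\nu_i\geq c(m+1),$$
which gives \eqref{bound}. If $b_j+1=ca_j$ and $a_j$ divides $m+1$, take
$\nu_j=(m+1)/a_j$ and $\nu_i=0$ for $i\neq j$. This $\nu$ is admissible, and
both inequalities become equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_result} and
Corollary~\ref{main_corollary}]
If $q\leq c$, then \eqref{bound} gives $\dim Y_m\leq(m+1)(n-q)$ for all $m$,
and the inequality is strict if $q<c$. Conversely, suppose that $m+1$ is
divisible by every nonzero $a_i$. Then $\dim Y_m=(m+1)(n-c)$. For this one
value of $m$, the inequality in (1) therefore forces $q\leq c$, and the
inequality in (2) forces $q<c$. By Definition~\ref{def_lc}, this proves the
theorem. The corollary follows from \eqref{bound} and its case of equality.
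\end{proof}

The local formula of \cite{mustata} follows just as it does there. Let
$Z\subseteq X$ be a closed subset meeting $Y$. The threshold $c_Z(X,Y)$ is
the minimum of $(b_i+1)/a_i$ over those $i$ for which $a_i>0$ and $\pi(E_i)$
meets $Z$. Write $\dim_ZY_m$ for the largest dimension of an irreducible
component of $Y_m$ whose image in $Y$ meets $Z$.

\begin{corollary}
We have
$$c_Z(X,Y)=n-\max_{m\geq 0}\frac{\dim_ZY_m}{m+1},$$
and the maximum is attained whenever all nonzero $a_i$ divide $m+1$.
\end{corollary}

\begin{proof}
Fix $m$, and let $T$ be an irreducible component of $Y_m$. The substitutions
$t\mapsto\lambda t$ define a morphism $\Aff^1\times T\to Y_m$. Its image is
irreducible and contains $T$, hence equals $T$. Taking $\lambda=0$, we see
that the image of $T$ in $Y$ is the set of points whose constant jet lies in
$T$. This image is therefore closed.

Remove from $X$ all those images of components of $Y_m$, and all those sets
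$\pi(E_i)$, that miss $Z$. The remaining open set $V$ contains $Z$ and
satisfies $\dim(Y\cap V)_m=\dim_ZY_m$ and $c(V,Y\cap V)=c_Z(X,Y)$. Apply
Theorem~\ref{main} to $(V,Y\cap V)$ and the restriction of $\pi$ over $V$.
\end{proof}

\begin{remark}
The proofs are valid over any algebraically closed field of characteristic
zero. The characteristic matters only for the existence of $\pi$ and for
generic smoothness. The method computes dimensions alone, and does not
recover the change of variable formula for motivic integrals.
\end{remark}

\begin{example}
Let $Y\subset\Aff^2$ be the cusp $u^2=v^3$. Three point blow-ups give a log
resolution, with exceptional curves $E_1,E_2,E_3$ and strict transform
$E_4$, where
$$(a_i)=(2,3,6,1),\qquad (b_i+1)=(2,3,5,1).$$
Thus $c=5/6$. Write $m+1=6k+e$ with $0\leq e\leq 5$. By \eqref{bound}, the
codimension of $Y_m$ is at least $\lceil 5(m+1)/6\rceil=5k+e$. Since $E_3$
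meets $E_4$, the vector $\nu=(0,0,k,e)$ is admissible, and it attains this
value in \eqref{formula}. Hence, for every $m$,
$$\dim Y_m=m+1+\Big\lfloor\frac{m+1}{6}\Big\rfloor.$$
\end{example}

\end{document}
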